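\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Leb}{Leb}

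\title{The exact range of weak existence for SDEs with integrable drifts and fractional Brownian or L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
\[
dX_t=b(t,X_t)\,dt+dY_t
\]
in $\R^d$, where $Y$ is a fractional Brownian motion of Hurst index $H\in(0,1)$ or a stable-like L\'evy process of index $1/H\in(1,2)$. Let $p_*=Hd/(1-H)$. We prove that a weak solution exists for every $b\in L_q([0,1],L_p(\R^d))$ if and only if $1/q+p_*/p\le1$ and $(p,q)\ne(p_*,\infty)$. This settles the equality case left open by Butkovsky and Gallay and proves their conjecture on optimality for L\'evy noise. Both implications contain new cases for Brownian motion. If $p_*>1$, we also obtain weak existence for all time-independent drifts in the critical space $L_{p_*}(\R^d)$. The existence proof rests on an endpoint Krylov estimate, which we derive from concentration functions and a covering lemma on the time axis.
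\end{abstract}

\section{Introduction}

This article determines the exponents $p,q\in[1,\infty]$ for which the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^t b_r(X_r)\diff r+Y_t,\qquad x\in\R^d,\ t\in[0,1],
\end{equation}
is weakly solvable for every drift $b$ in $L_qL_p:=L_q([0,1],L_p(\R^d))$. The noise $Y$ is either a fractional Brownian motion (fBm) of Hurst index $H\in(0,1)$, or a L\'evy process that resembles an $\alpha$-stable one at small scales. In the second case $\alpha\in(1,2)$ and we put $H:=1/\alpha$. Let
\[
p_*:=\frac{Hd}{1-H},
\]
so that $p_*=d/(\alpha-1)$ for L\'evy noise. We show that the necessary and sufficient condition is
\begin{equation}\label{cond}
\frac1q+\frac{p_*}{p}\le1\qquad\text{and}\qquad(p,q)\ne(p_*,\infty).
\end{equation}
Sufficiency is Theorem~\ref{th:exist}, which also gives strong solutions for $d=1$. Necessity is Theorem~\ref{th:counter}. At the excluded pair, if $p_*>1$, weak solutions still exist for drifts that are time-independent or continuous in time (Theorem~\ref{th:corner}).

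For Brownian motion, $p_*=d$. Krylov and R\"ockner \cite{KR} proved strong well-posedness in the subcritical regime $2/q+d/p<1$. Krylov \cite{Kr20} then found that weak existence persists up to $1/q+d/p\le1$. For $p<q$, however, his theorem concerns $L_p(\R^d,L_q([0,1]))$, which is strictly smaller than $L_qL_p$. Galeati \cite{Gal} covered $L_qL_p$ for both orderings of $p$ and $q$, but only when $1/q+d/p<1$.

The space $L_\infty L_d$ is a known difficulty of the Brownian theory, see \cite[Section~1.4]{BFGM}. Weak solutions exist if the drift is in addition time-independent \cite{Kr21}, continuous in time, or divergence-free \cite{RZ}. Luo and Zhao \cite{LZ} recently constructed a drift in this space with a weak solution but no strong one. Our counterexample shows that weak solutions may fail to exist as well.

For fBm, weak existence was proved by Galeati and Gerencs\'er \cite{GG} in a part of the subcritical regime, and by Butkovsky, L\^e and Mytnik \cite{BLM} for time-independent drifts with $p>p_*$. The recent results on strong solutions \cite{GY,BLMa} also lie in the subcritical regime. The closest work to ours is that of Butkovsky and Gallay \cite{BG}. For both types of noise, they established weak existence when
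\begin{equation}\label{strict}
\frac1q+\frac{p_*}{p}<1.
\end{equation}
For fBm they gave a counterexample under the opposite strict inequality, and they left the case of equality untreated. For L\'evy noise they conjectured that \eqref{strict} is optimal for all $d,p,q,\alpha$. Time-independent counterexamples for symmetric stable noise can be found in \cite{MW} for $d=1$, and in \cite{KY} for isotropic noise and $d\ge2$.

The proof in \cite{BG} uses stochastic sewing. The contributions of the different time scales form a geometric series there, and its ratio becomes $1$ in the case of equality. We replace sewing by an argument that uses the positivity of the law of $X_t$. If this law is concentrated at some small scale, then it is concentrated at all larger scales, and so the drift must have been active at almost all of them. A covering lemma (Lemma~\ref{l:cover}) shows that this is rare enough for the sum over scales to converge.

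\smallskip
Section~\ref{s:results} contains the statements and Section~\ref{s:proofs} the proofs. An auxiliary fact about L\'evy processes is proved in the Appendix.

\smallskip
\textbf{Convention on constants.} The constants $C,c>0$ may vary between occurrences. Unless stated otherwise, they depend only on $d$, on the law of the noise, and on the exponents involved.

\section{Main results}\label{s:results}

Let $(\Omega,\F,\FF,\P)$ be a complete filtered probability space, $\FF=(\F_t)_{t\in[0,1]}$. In all the theorems, $d\in\N$ and $x\in\R^d$ are arbitrary, and $Y$ is of one of the following two types.
\begin{enumerate}
\item[(F)] $Y$ is an $\FF$-fBm of index $H\in(0,1)$. This means that $Y_t=\int_0^tK_H(t,s)\diff B_s$, where $B$ is an $\FF$-Brownian motion and $K_H$ is the usual Volterra kernel, see \cite[Section~2]{BG}.
\item[(L)] $Y$ is an $\FF$-L\'evy process, $\E e^{i\langle\zeta,Y_t\rangle}=e^{-t\Phi(\zeta)}$, and for some $\alpha=1/H\in(1,2)$ and $c_1,c_2,c_3>0$,
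\begin{equation}\label{symbol}
c_1|\zeta|^\alpha\le\Re\Phi(\zeta)\le c_2|\zeta|^\alpha,\qquad|\zeta|\ge c_3.
\end{equation}
\end{enumerate}
These are the noises of \cite{BG}. Both classes are invariant under $Y\mapsto T^{-H}Y_{T\cdot}$, so working on $[0,1]$ is no restriction.

Drifts are always Borel functions. A \emph{weak solution} of \eqref{sde} is a pair $(X,Y)$ on some such space, where $Y$ is as above and has the prescribed law, $X$ is adapted and c\`adl\`ag, and almost surely $\int_0^1|b_r(X_r)|\diff r<\infty$ and \eqref{sde} holds for all $t$. The solution is \emph{strong} if $X$ is adapted to the completed filtration of $Y$. We call a drift \emph{regular} if it is bounded, and Lipschitz in space uniformly in time. A regular drift yields a unique strong solution.

\begin{theorem}[Existence of solutions]\label{th:exist}
Let $p,q\in[1,\infty]$ satisfy \eqref{cond} and let $b\in L_qL_p$.
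\begin{enumerate}[\rm(i)]
\item Equation \eqref{sde} has a weak solution.
\item Suppose that $p<\infty$. Let $b^n$ be regular drifts converging to $b$ in $L_qL_p$, let $x^n\to x$, and let $X^n$ solve \eqref{sde} with the data $(x^n,b^n)$. Then $(X^n,Y)_{n\in\N}$ is tight, in $\C([0,1],\R^{2d})$ in case {\rm(F)} and in the Skorokhod space in case {\rm(L)}. Every limit point is the law of a weak solution of \eqref{sde}.
\item If $d=1$, then \eqref{sde} has a strong solution.
\end{enumerate}
\end{theorem}

The new case is that of equality in \eqref{cond}. Even for Brownian motion it adds the segment $1/q+d/p=1$, $d<p<d+1$, to the results of \cite{Kr20,Gal}. The next theorem shows that no further pair can be added.

\begin{theorem}[Non-existence]\label{th:counter}
If $p,q\in[1,\infty]$ do not satisfy \eqref{cond}, then there exists a compactly supported $b\in L_qL_p$ for which \eqref{sde} has no weak solution.
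\end{theorem}

In case (L) this proves the conjecture stated after \cite[Theorem~2.4]{BG}. In case (F) the new pair is $(p_*,\infty)$. At this pair, existence is restored if the singular part of the drift is small uniformly in time.

\begin{theorem}[The critical space]\label{th:corner}
Suppose that $p_*>1$. There exists $\eps>0$, depending only on $d$ and the law of $Y$, with the following property. If for some $\Lambda_0>0$
\begin{equation}\label{small}
\Leb\{y:|b_t(y)|>\Lambda\}\le(\eps/\Lambda)^{p_*}\qquad\text{for all $\Lambda\ge\Lambda_0$ and a.e.\ $t$},
\end{equation}
then \eqref{sde} has a weak solution. In particular, this is so for every $b\in\C([0,1],L_{p_*}(\R^d))$.
\end{theorem}

For fBm this gives the endpoint $p=p_*$ of the existence theorem in \cite{BLM}. For Brownian and isotropic stable noise, results of this kind are known, and in larger classes of drifts; see \cite{Kr21,RZ,KY} and the references in \cite{KY}. The hypothesis $p_*>1$ always holds in case (L). We do not know whether every time-independent $L_1$ drift yields a weak solution when $p_*=1$ and $d\ge2$.

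Theorem~\ref{th:exist} is deduced from the following bound. We write $p',q'$ for the conjugate exponents and $[\psi]_{s,t}$ for the total variation of a path $\psi$ on $[s,t]$.

\begin{theorem}[Endpoint Krylov estimate]\label{th:krylov}
Let $p\in[1,\infty)$ and $q\in(1,\infty)$ satisfy $1/q+p_*/p=1$. Let $\psi$ be a continuous adapted process with $V:=\E[\psi]_{0,1}<\infty$. Then $Y_t+\psi_t$ has a density $\rho_t$ for almost every $t$, and
\begin{equation}\label{density}
\int_0^1\|\rho_t\|_{L_{p'}}^{q'}\diff t\le C(1+V).
\end{equation}
Consequently, for every Borel function $f$,
\begin{equation}\label{krylov}
\E\int_0^1|f_t(Y_t+\psi_t)|\diff t\le C\|f\|_{L_qL_p}(1+V)^{1-\frac1q}.
\end{equation}
\end{theorem}

Under \eqref{strict}, a bound of the form \eqref{krylov} is \cite[Lemma~3.11]{BG}.

\begin{remark}
Let $X$ be any weak solution. Apply \eqref{krylov} to the process $X-Y$, stopped when its variation reaches $n$, and let $n\to\infty$. It follows that $(t,X_t)$ spends zero time in any given Lebesgue null set. Hence the drift in Theorem~\ref{th:counter} cannot be repaired by changing it on a null set.
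\end{remark}

Here is the plan of the proofs. The counterexample is built in Section~\ref{s:counter}. Its drift pulls the solution to the origin along a Cantor set of times of dimension greater than $H$, and this requires infinite variation. Theorem~\ref{th:krylov} is proved in Sections~\ref{s:cover}--\ref{s:verify}. Since the power of $V$ in \eqref{krylov} is less than one, it gives a priori bounds on solutions. These lead to weak existence by compactness (Section~\ref{s:weak}) and to strong existence by comparison (Section~\ref{s:strong}).

\section{Proofs of the main results}\label{s:proofs}

In this section $|\cdot|$ is the maximum norm on $\R^d$; this choice affects only constants. We write $\|\cdot\|_p$ for the norm of $L_p(\R^d)$, $\E^s$ for the conditional expectation given $\F_s$, and $\osc(f;J):=\sup_{s,t\in J}|f(t)-f(s)|$.

\subsection{Proof of Theorem~\ref{th:counter}: non-existence}\label{s:counter}

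By translation we may take $x=0$. Fix $\lambda\in(2^{-1/H},1/2)$. We build a binary tree of intervals with root $J_0=[0,1]$. The \emph{children} of $J=[s,s+\ell]$ are
\[
[s+(\tfrac12-\lambda)\ell,\ s+\tfrac12\ell]\qquad\text{and}\qquad[s+(1-\lambda)\ell,\ s+\ell].
\]
The rest of $J$ consists of two \emph{gaps}, one just before each child. Generation $k$ has $2^k$ intervals of length $\lambda^k$, and all the gaps in the tree are pairwise disjoint.

Let $M>0$ and $\eta\in(0,\frac12-\lambda)$. If $t$ lies in a gap of an interval of length $\ell$, put
\begin{equation}\label{drift}
b^i_t(y):=-\frac{M+1}{\eta}\,\ell^{H-1}\sign(y^i)\,\1_{|y|\le(M+1)\ell^H},\qquad i=1,\dots,d,
\end{equation}
where $\sign0:=1$. For all other $t$ put $b_t:=0$. Given a c\`adl\`ag path $f$, we call an interval $J$ of the tree, of length $\ell$, \emph{calm} if
\[
\osc(f;J)\le M\ell^H\qquad\text{and}\qquad\osc(f;[s'-\eta\ell,s'])\le(\lambda\ell)^H
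\]
for the left endpoint $s'$ of each child of $J$. Let $N_k(f)$ be the number of intervals of generation $k$ that are calm and have only calm ancestors.

\begin{lemma}\label{l:det}
If $f(0)=0$ and $\sum_k\lambda^{kH}N_k(f)=\infty$, then the equation $X_t=\int_0^tb_r(X_r)\diff r+f(t)$ has no solution with $\int_0^1|b_r(X_r)|\diff r<\infty$.
\end{lemma}

\begin{proof}
Let $X$ be such a solution. Fix $i$ and put $I_{u,t}:=\int_u^t|b^i_r(X_r)|\diff r$. We claim that for $s<t$,
\begin{equation}\label{lastzero}
|X^i_t|\le\max\Bigl\{|X^i_s|+\osc(f;[s,t])-I_{s,t},\ \sup_{u\in[s,t]}\bigl(\osc(f;[u,t])-I_{u,t}\bigr)\Bigr\}.
\end{equation}
This is a last-zero argument, as in \cite[Lemma~3.1]{BG}. The supremum is nonnegative, and the two signs of $X^i_t$ are treated alike, so let $X^i_t>0$. If $X^i>0$ on $[s,t]$, then $b^i_r(X_r)\le0$ there, and the first term is an upper bound. Otherwise, let $\sigma:=\sup\{u\in[s,t]:X^i_u\le0\}$. For $u\in[s,\sigma]$ with $X^i_u\le0$ we have $X^i_t\le\osc(f;[u,t])-I_{u,t}+2I_{u,\sigma}$. Such $u$ can be taken arbitrarily close to $\sigma$, which proves \eqref{lastzero}.

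Suppose that $J=[s,s+\ell]$ is calm and $|X_s|\le\ell^H$. By \eqref{lastzero}, $|X|\le(M+1)\ell^H$ on $J$. Hence $|b^i_r(X_r)|=(M+1)\eta^{-1}\ell^{H-1}$ on both gaps of $J$, and these gaps contribute at least $\ell^H$ to $I_{0,1}$. If $s'$ is the left endpoint of a child, then $I_{s'-\eta\ell,s'}=(M+1)\ell^H$. Thus, in \eqref{lastzero} with $t=s'$, only the terms with $u>s'-\eta\ell$ can be positive. Since $i$ was arbitrary, $|X_{s'}|\le(\lambda\ell)^H$.

Starting from $X_0=0$ and going down the tree, we get $I_{0,1}\ge\sum_k\lambda^{kH}N_k(f)=\infty$, a contradiction.
\end{proof}

A fixed proportion of the intervals will fail to be calm, and calmness of an interval is not independent of that of its descendants. The next lemma deals with both problems. It adapts the familiar recursion for the survival probability in percolation on a tree, cf.\ \cite{Ly}. Put
\[
w:=\lambda^H\in(\tfrac12,1),\qquad z:=1-\frac1{2w}\in(0,\tfrac12),\qquad\delta:=wz^2.
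\]

\begin{lemma}\label{l:perc}
Consider a process with independent increments. For each interval $J$ of the tree, let $G_J$ be an event determined by the increments of this process within $J$, with $\P(G_J)\ge1-\delta$. Let $\widetilde N_k$ be the number of intervals $J$ of generation $k$ such that $G_I$ occurs for $I=J$ and for all ancestors $I$ of $J$. Then $\P(\sum_kw^k\widetilde N_k=\infty)>0$.
\end{lemma}

\begin{proof}
Fix $k$. In generation $k$ put $Z_J:=\1_{G_J}$. For $J$ of an earlier generation, with children $J'$ and $J''$, put
\[
Z_J:=w\1_{G_J}\bigl(1-(1-Z_{J'})(1-Z_{J''})\bigr)\in[0,1].
\]
The variables $Z_{J'}$ and $Z_{J''}$ are independent. If both have mean at least $z$, then
\[
\E Z_J\ge w(2z-z^2)-\delta=2wz(1-z)=z.
\]
Since $1-\delta\ge z$, induction gives $\E Z_{J_0}\ge z$. On the other hand, $Z_J\le w\1_{G_J}(Z_{J'}+Z_{J''})$, so $Z_{J_0}\le1\wedge w^k\widetilde N_k$. Thus $\E(1\wedge w^k\widetilde N_k)\ge z$ for all $k$, and with positive probability $w^k\widetilde N_k$ does not tend to $0$.
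\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
\textbf{Step 1: choice of $\lambda$.} On the gaps of an interval of length $\ell$, the norm $\|b_t\|_p$ is a constant multiple of $\ell^{-(1-H)(1-p_*/p)}$. If $p\le p_*$, then $b\in L_\infty L_p$ for every $\lambda$. If $p>p_*$, then the failure of \eqref{cond} means that $\gamma:=q(1-p_*/p)<1$. In this case $b\in L_qL_p$ provided that $2\lambda^{1-(1-H)\gamma}<1$. This holds for $\lambda$ close to $2^{-1/H}$, because $1-(1-H)\gamma>H$.

By Lemma~\ref{l:det}, it remains to find $M$ and $\eta$ such that
\begin{equation}\label{goal}
\P\Bigl(\sum_kw^kN_k(Y)=\infty\Bigr)>0.
\end{equation}
This property depends only on the law of $Y$.

\textbf{Step 2: L\'evy noise.} Let $G_J$ be the event that $J$ is calm. By Lemma~\ref{l:levy}(i), $\P(G_J)\ge1-\delta$ for all $J$ if $M$ is large and $\eta$ is small. Lemma~\ref{l:perc} gives \eqref{goal}.

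\textbf{Step 3: fractional noise.} We use the Mandelbrot--van Ness representation
\[
Y_t=c_H\int_{-\infty}^t\bigl((t-u)^{H-\frac12}-(-u)_+^{H-\frac12}\bigr)\diff B_u
\]
with a two-sided Brownian motion $B$. For $J=[s,s+\ell]$ and $t\in J$, let $R^J_t:=c_H\int_s^t(t-u)^{H-1/2}\diff B_u$. This process has $H/2$-H\"older paths. If $J'$ is a child of $J$, then $R^J-R^{J'}$ is smooth on $J'$ away from its left endpoint. Let $G_J$ be the event that
\begin{enumerate}[(a)]
\item $|R^J_t-R^J_u|\le A\ell^{H/2}|t-u|^{H/2}$ for all $t,u\in J$;
\item for each child $J'$ of $J$, the process $R^J-R^{J'}$ is $A\ell^{H-1}$-Lipschitz on each child of $J'$.
\end{enumerate}
By scaling, $\P(G_J)$ does not depend on $J$, and it tends to $1$ as $A\to\infty$. Let $G_*$ be the event that $Y-R^{J_0}$ has $H/2$-H\"older constant at most $A$ on $J_0$ and is $A$-Lipschitz on each child of $J_0$. It depends only on $B$ at negative times, so it is independent of the family $(G_J)$. Fix $A$ so that $\P(G_J)\ge1-\delta$ and $\P(G_*)>0$.

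Let $J_0\supset\dots\supset J_k$ be a line of descent, and suppose that $G_*,G_{J_0},\dots,G_{J_k}$ occur. For $k\ge1$ we have on $J_k$
\[
Y=(Y-R^{J_0})+\sum_{j=0}^{k-2}(R^{J_j}-R^{J_{j+1}})+R^{J_{k-1}}.
\]
Put $\ell=\lambda^k$. The Lipschitz constants on $J_k$ of all terms but the last add up to at most $CA\ell^{H-1}$, where $C=C(H,\lambda)$. Using (a) for the last term, we obtain
\[
|Y_t-Y_u|\le CA\ell^{H/2}|t-u|^{H/2},\qquad t,u\in J_k.
\]
For $k=0$ this is immediate. Hence $J_k$ is calm if $M=CA$ and $CA\eta^{H/2}\le\lambda^H$. Therefore $N_k(Y)\ge\widetilde N_k$ on $G_*$, and \eqref{goal} follows from Lemma~\ref{l:perc}.
\end{proof}

\subsection{A covering lemma}\label{s:cover}

From now on $\tau_k:=2^{-k}$, $k\ge0$. The \emph{weight} of a measurable set $E$ of pairs $(t,k)$ is
\[
\W(E):=\sum_{k\ge0}\tau_k^{H-1}\Leb\{t:(t,k)\in E\}.
\]
Let $v$ be a measure on $[0,1]$ with a bounded density. A pair $(t,k)$ with $\tau_k\le t$ is \emph{heavy} if $v([t-\tau_k,t])\ge\tau_k^H$, and \emph{light} otherwise. For each fixed $k$, the heavy pairs have weight at most $v([0,1])$, by Chebyshev's inequality. The sum over $k$ admits no such bound, as measures close to a Cantor measure of dimension $H$ show. We recover a bound by keeping only those heavy pairs that have few light scales above them.

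For a half-open interval $I\subset[0,1)$ and an integer $m\ge0$, let $E_m(I)$ be the set of heavy pairs $(t,k)$ such that $[t-\tau_k,t]\subset I$ and
\[
\#\{j<k:\ [t-\tau_j,t]\subset I,\ (t,j)\text{ is light}\}\le m.
\]

\begin{lemma}\label{l:cover}
There exists $C=C(H)$ such that $\W(E_m(I))\le C(m+1)v(I)$.
\end{lemma}

\begin{proof}
We first note that for any point $u$ and any interval $I'$,
\begin{equation}\label{point}
\W\{(t,k)\text{ heavy}:\ u\in[t-\tau_k,t]\subset I'\}\le\sum_{k:\,\tau_k^H\le v(I')}\tau_k^H\le Cv(I').
\end{equation}
Let $I=[t_0,t_*)$ and define successively
\[
t_{i+1}:=\inf\{t\in(t_i,t_*]:\ v([t_i,t])\ge2^{-H}(t-t_i)^H\},\qquad\inf\varnothing:=t_*.
\]
Since $v$ has a bounded density and $H<1$, we reach $t_N=t_*$ after finitely many steps. For $i\le N-2$ we have $(t_{i+1}-t_i)^H\le2^Hv([t_i,t_{i+1}])$. We split $(t_i,t_{i+1})$ into the intervals
\[
I_{i,j}:=[t_i+\tau_j,\,t_i+2\tau_j)\cap[t_i,t_{i+1}),\qquad j\ge1.
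\]
Take $(t,k)\in E_m(I)$, and let $i$ be such that $t\in[t_i,t_{i+1})$.

Consider first the pairs with $\tau_k\ge t-t_i$. For a given $i\le N-2$, their weight is at most
\[
C\int_{t_i}^{t_{i+1}}(t-t_i)^{H-1}\diff t\le Cv([t_i,t_{i+1}]).
\]
For $i=N-1$ it is at most $Cv(I)$, by \eqref{point} with $u=t_{N-1}$. So these pairs have total weight at most $Cv(I)$.

Now let $\tau_k<t-t_i$, and let $j$ be such that $t\in I_{i,j}$. Then $k\ge j$. The pair $(t,j)$ is light, because
\[
v([t-\tau_j,t])\le v([t_i,t])<2^{-H}(t-t_i)^H<\tau_j^H.
\]
Hence $k\ge j+1$ and $[t-\tau_k,t]\subset I_{i,j+1}\cup I_{i,j}$. There are two possibilities.
\begin{itemize}
\item The interval $[t-\tau_k,t]$ is not contained in $I_{i,j}$. Then it contains $t_i+\tau_j$. By \eqref{point}, such pairs have total weight at most $C\sum_{i,j}v(I_{i,j+1}\cup I_{i,j})\le2Cv(I)$.
\item The interval $[t-\tau_k,t]$ is contained in $I_{i,j}$. Since $[t-\tau_j,t]$ is contained in $I$ but not in $I_{i,j}$, the light index $j$ is counted for $I$ and not for $I_{i,j}$. Thus $(t,k)\in E_{m-1}(I_{i,j})$, where $E_{-1}:=\varnothing$.
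\end{itemize}
Altogether, $\W(E_m(I))\le Cv(I)+\sum_{i,j}\W(E_{m-1}(I_{i,j}))$. The intervals $I_{i,j}$ are disjoint, so the lemma follows by induction on $m$.
\end{proof}

\subsection{The endpoint integral bound}\label{s:bound}

We treat both noises at once, using only the following property. It is verified in Section~\ref{s:verify}.

\begin{assumption}\label{ass}
For $0\le s<t\le1$ there is a random vector $\xi_{s,t}$, independent of $\F_s$, such that $Y_t-(t-s)^H\xi_{s,t}$ is $\F_s$-measurable. The family $(\xi_{s,t})$ is tight, and $\xi_{s,t}$ has a $\C^1$ density $g_{s,t}$ with
\begin{equation}\label{amalgam}
\sup_{s<t}\sum_{z\in\Z^d}\ \sup_{|y-z|\le1}\bigl(g_{s,t}(y)+|\nabla g_{s,t}(y)|\bigr)<\infty.
\end{equation}
\end{assumption}

Fix $p\in[1,\infty)$ and put $a:=Hd/p$. We denote the density of a random vector $U$ by $\rho_U$, and set $\|\rho_U\|_{p'}:=\infty$ if there is none. This norm is the supremum of $\E f(U)$ over a countable set of $f\in\C_c^\infty$ with $\|f\|_p\le1$. In particular, it is lower semicontinuous under convergence in law.

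Let $\Q_k$ be the partition of $\R^d$ into dyadic cubes of side $r_k:=2^{-\lceil kH\rceil}\in(\tau_k^H/2,\tau_k^H]$. We measure the concentration of $U$ at this scale by
\[
F_k(U):=\bigl\|\bigl(\P(U\in Q)\bigr)_{Q\in\Q_k}\bigr\|_{\ell_{p'}}.
\]
For $p=1$ this is a version of L\'evy's concentration function. Since the partitions are nested and probabilities are nonnegative,
\begin{equation}\label{mono}
1\ge F_0(U)\ge F_1(U)\ge\dots
\end{equation}
If $U\in Q\in\Q_k$ and $|U-U'|\le r_k$, then $U'$ lies in $Q$ or in one of its neighbours. Therefore
\begin{align}
F_k(U)&\le3^dF_k(U')+\bigl\|\bigl(\P(U\in Q,\,|U-U'|>r_k)\bigr)_{Q\in\Q_k}\bigr\|_{\ell_{p'}}\label{pert1}\\
&\le3^dF_k(U')+2\tau_k^{-H}\E|U-U'|.\label{pert2}
\end{align}

\begin{lemma}\label{l:smooth}
Let $t-s=\tau_k$ and $U=Z+\tau_k^H\xi_{s,t}$, where $Z$ is $\F_s$-measurable. Then
\begin{equation}\label{smooth}
\tau_k^a\|\rho_U\|_{p'}\le CF_k(Z)\le CF_k(U).
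\end{equation}
Moreover, $F_{k+n}(U)\le C2^{-na}F_k(U)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Write $Q_z:=r_k(z+[0,1)^d)$ for $z\in\Z^d$. For $y\in Q_z$,
\[
\rho_U(y)=\tau_k^{-Hd}\,\E g_{s,t}\bigl(\tau_k^{-H}(y-Z)\bigr)\le\tau_k^{-Hd}\sum_{z'}\gamma_{z-z'}\P(Z\in Q_{z'}),
\]
where $\gamma_z:=\sup\{g_{s,t}(y):|y-r_k\tau_k^{-H}z|\le1\}$. By \eqref{amalgam}, $\sum_z\gamma_z\le C$. Young's inequality gives the first bound in \eqref{smooth}. By tightness, there is an integer $A$ with $\P(|\xi_{s,t}|\le A)\ge\frac12$ for all $s<t$. By independence,
\[
\tfrac12\P(Z\in Q_z)\le\sum_{|z'-z|\le2A}\P(U\in Q_{z'}),
\]
which gives the second bound. Finally, H\"older's inequality on each cube shows that $F_{k+n}(U)\le\tau_{k+n}^a\|\rho_U\|_{p'}$.
\end{proof}

Call a process $\psi$ \emph{admissible} if $\psi_t=\psi_0+\int_0^t\dot\psi_u\diff u$, where $\psi_0$ is $\F_0$-measurable, $\dot\psi$ is progressively measurable, and $\sup_u\E|\dot\psi_u|<\infty$. Fix such a process and put $v(\mathrm du):=\E|\dot\psi_u|\diff u$. For $\tau_k\le t$ define
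\[
U_k=U_k(t):=Y_t+\psi_{t-\tau_k},\qquad\rho_{k,t}:=\rho_{U_k(t)},\qquad\theta_k(t):=\tau_k^{-H}v([t-\tau_k,t]).
\]
Approximating a process over a short final interval, in order to use the smoothing effect of the noise, is an idea of \cite{FP,DF}. Lemma~\ref{l:smooth} applies to $U_k$, and $U_k\to Y_t+\psi_t$ as $k\to\infty$. We apply \eqref{smooth} for the smallest $k$ with $\tau_k\le t$ and then use lower semicontinuity. This gives, for the density $\rho_t$ of $Y_t+\psi_t$,
\begin{equation}\label{telescope}
\|\rho_t\|_{p'}\le Ct^{-Hd/p}+\sum_{k:\,\tau_k\le t}\|\rho_{k+1,t}-\rho_{k,t}\|_{p'}.
\end{equation}

\begin{lemma}\label{l:duhamel}
For $\tau_k\le t$ we have $\|\rho_{k+1,t}-\rho_{k,t}\|_{p'}\le C\tau_k^{-Hd/p}\theta_k(t)$. This also holds for $p=\infty$.
\end{lemma}

\begin{proof}
Let $f\in\C_c^\infty(\R^d)$. Differentiating $u\mapsto f(Y_t+\psi_u)$, we get
\[
\E f(U_{k+1})-\E f(U_k)=\int_{t-\tau_k}^{t-\tau_{k+1}}\E\bigl\langle\dot\psi_u,\E^u\nabla f(Y_t+\psi_u)\bigr\rangle\diff u.
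\]
By Assumption~\ref{ass}, integration by parts and H\"older's inequality,
\[
|\E^u\nabla f(Y_t+\psi_u)|\le(t-u)^{-H-Hd/p}\|\nabla g_{u,t}\|_{p'}\|f\|_p.
\]
Here $\|\nabla g_{u,t}\|_{p'}\le C$ by \eqref{amalgam}, and $t-u\ge\tau_k/2$. The claim follows by duality.
\end{proof}

The next lemma says that concentration at one scale forces the drift to be active at all but a few larger scales. This is where the monotonicity \eqref{mono} is used.

\begin{lemma}\label{l:few}
There exist $n\in\N$ and $c_0\in(0,1]$, independent of $\psi$, with the following property. If $\tau_k\le t$, $\mu\in(0,1]$ and $F_k(U_k)\ge\mu$, then
\[
\#\{j\le k:\ \tau_j\le t,\ \theta_j(t)<c_0\mu\}\le n\log_2(2/\mu).
\]
\end{lemma}

\begin{proof}
Let $j\le k$ and $\tau_j\le t$. Then $\E|U_k-U_j|\le\tau_j^H\theta_j(t)$. We apply \eqref{pert2}, Lemma~\ref{l:smooth}, and \eqref{pert2} again, and get for any $n\in\N$
\begin{align*}
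F_{j+n}(U_k)&\le3^dF_{j+n}(U_j)+2^{1+nH}\theta_j(t)\\
&\le C2^{-na}F_j(U_j)+2^{1+nH}\theta_j(t)\le C2^{-na}F_j(U_k)+C2^{nH}\theta_j(t).
\end{align*}
Fix $n$ with $C2^{-na}\le\frac14$, and then $c_0$ with $C2^{nH}c_0\le\frac14$. By \eqref{mono}, $F_j(U_k)\ge\mu$. Hence $\theta_j(t)<c_0\mu$ implies $F_{j+n}(U_k)\le\frac12F_j(U_k)$.

Suppose that a residue class modulo $n$ contains $N$ such indices $j\le k-n$. Then \eqref{mono} gives $\mu\le F_k(U_k)\le2^{-N}$, so $N\le\log_2(1/\mu)$. It remains to sum over the $n$ classes and add the $n$ indices in $(k-n,k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:krylov}]
\textbf{Step 1: reduction.} The processes $\psi^h_t:=h^{-1}\int_{t-h}^t\psi_{u\vee0}\diff u$ are admissible, satisfy $[\psi^h]_{0,1}\le[\psi]_{0,1}$, and converge to $\psi$ as $h\to0$. By lower semicontinuity and Fatou's lemma, we may assume that $\psi$ is admissible. Then $v([0,1])=V$. The relation between $p$ and $q$ reads $aq'=1-H$.

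\textbf{Step 2: level sets.} By Lemmas~\ref{l:smooth} and~\ref{l:duhamel}, there is a constant $C_1$ such that for $\tau_k\le t$,
\[
\delta_k(t):=C_1^{-1}\tau_k^a\|\rho_{k+1,t}-\rho_{k,t}\|_{p'}\le\min\bigl\{\theta_k(t),\ F_k(U_k)\vee F_{k+1}(U_{k+1})\bigr\}\le1.
\]
Put $\delta_k(t):=0$ for $\tau_k>t$. Suppose that $\delta_k(t)\ge\mu>0$. Then $(t,k)$ is heavy for the measure $v/(c_0\mu)$. By Lemma~\ref{l:few}, applied with $k$ or with $k+1$, at most $n\log_2(2/\mu)$ pairs $(t,j)$ with $j<k$ are light for this measure. Lemma~\ref{l:cover} with $I=[0,1)$ yields
\begin{equation}\label{level}
\W\{(t,k):\delta_k(t)\ge\mu\}\le C\mu^{-1}\log_2(2/\mu)\,V,\qquad\mu\in(0,1].
\end{equation}

\textbf{Step 3: summation.} Since $q<\infty$, we can fix $\kappa\in(1,q')$. Put $S(t):=\sum_k\tau_k^{H-1}\delta_k(t)^\kappa$. Integrating \eqref{level} against $\kappa\mu^{\kappa-1}\diff\mu$ over $(0,1]$ gives
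\[
\int_0^1S(t)\diff t\le CV.
\]
Further, $\delta_k(t)\le1\wedge(S(t)\tau_k^{1-H})^{1/\kappa}$, and $(1-H)/\kappa>a>0$. Splitting the following sum according to whether $S(t)\tau_k^{1-H}$ exceeds $1$, we obtain two geometric series, and so
\[
\sum_k\tau_k^{-a}\delta_k(t)\le CS(t)^{a/(1-H)}=CS(t)^{1/q'}.
\]
By \eqref{telescope}, $\|\rho_t\|_{p'}^{q'}\le C(t^{H-1}+S(t))$. Integration in $t$ proves \eqref{density}, and \eqref{krylov} follows by H\"older's inequality.
\end{proof}

For $q=\infty$ there is no room to choose $\kappa$. As a substitute, we show that a drift which is small at every scale can only slowly increase the concentration. Suppose that $p_*>1$. Since $Hd<p_*$, we can fix exponents
\begin{equation}\label{pbar}
1\vee Hd<p<\bar p<p_*.
\end{equation}

\begin{lemma}\label{l:small}
There exists $\eps_0\in(0,1]$ with the following property. Let $0\le S<T\le1$, and let $\psi$ be an admissible process such that $\E^s[\psi]_{s,t}\le\eps_0(t-s)^H$ a.s.\ whenever $S\le s\le t\le T$. Then for every Borel function $f$,
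\[
\E^S\int_S^T|f_t(Y_t+\psi_t)|\diff t\le C(T-S)^{1-Hd/\bar p}\|f\|_{L_\infty L_{\bar p}}.
\]
\end{lemma}

\begin{proof}
For times after $S$, the hypothesis and Assumption~\ref{ass} are preserved by conditioning on an event of $\F_S$. After a time shift, it therefore suffices to take $S=0$ and to prove that $\int_0^T\|\rho_t\|_{\bar p'}\diff t\le CT^{1-Hd/\bar p}$. We use $F_k$ and $a$ with the exponent $p$ from \eqref{pbar}, so that $a<1$ and $p'<\infty$. Put $\vartheta:=1-p/\bar p$ and $\beta:=\frac12\min\{a,(1-H)\vartheta\}$.

\textbf{Step 1: growth of the densities.} Let $\tau_j\le t\le T$, $s:=t-\tau_j$ and $k:=j+n$, where $n$ is chosen below. Write $U_j=Z+\tau_j^H\xi_{s,t}$. Fix an integer $N\ge(d+1)p'$. Expanding $[\psi]_{s,t}^N$ as an integral over a simplex and conditioning successively (Khasminskii's argument), we get $\E^s[\psi]_{s,t}^N\le N!\,(\eps_0\tau_j^H)^N$. Hence the events
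\[
A_l:=\{2^lr_k<|U_k-U_j|\le2^{l+1}r_k\},\qquad l\ge0,
\]
satisfy $\P(A_l\,|\,\F_s)\le C_n(\eps_02^{-l})^N$, where $C_n$ may depend on $n$. For $Q,Q'\in\Q_j$ with $\P(Z\in Q')>0$, put $\pi_l(Q',Q):=\P(U_k\in Q,\,A_l\,|\,Z\in Q')$. Then
\[
\sum_Q\pi_l(Q',Q)\le C_n(\eps_02^{-l})^N,\qquad\sum_{Q'}\pi_l(Q',Q)\le C2^{ld}.
\]
To see the second bound, note that on $A_l\cap\{U_k\in Q,\,Z\in Q'\}$ the vector $\tau_j^H\xi_{s,t}$ lies within $C2^lr_j$ of the difference of the centres of $Q$ and $Q'$. This vector is independent of $Z$, and for fixed $Q$ each of its values is compatible with at most $C2^{ld}$ cubes $Q'$. By Schur's test and \eqref{smooth},
\[
\sum_{l\ge0}\bigl\|\bigl(\P(U_k\in Q,\,A_l)\bigr)_{Q\in\Q_j}\bigr\|_{\ell_{p'}}\le C_n\sum_{l\ge0}(\eps_02^{-l})^{N/p'}2^{ld/p}F_j(Z)\le C_n\eps_0F_j(U_j).
\]
Replacing $\Q_j$ by the finer partition $\Q_k$ can only decrease the left-hand side. Thus \eqref{pert1} and Lemma~\ref{l:smooth} give
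\[
F_{j+n}(U_{j+n})\le(C2^{-na}+C_n\eps_0)F_j(U_j)\le2^{-n(a-\beta)}F_j(U_j),
\]
if we choose first $n$ large and then $\eps_0$ small. Iterating this and using \eqref{smooth}, we arrive at
\begin{equation}\label{growth}
\|\rho_{k,t}\|_{p'}\le Ct^{-a}(t/\tau_k)^\beta\qquad\text{for all $k$ with }\tau_k\le t\le T.
\end{equation}

\textbf{Step 2: interpolation.} Lemma~\ref{l:duhamel} with $p=\infty$ gives
\[
\int_{\tau_k}^T\|\rho_{k+1,t}-\rho_{k,t}\|_1\diff t\le C\tau_k^{1-H}v([0,T])\le CT(\tau_k/T)^{1-H}.
\]
We have $1/\bar p'=(1-\vartheta)/p'+\vartheta$. By H\"older's inequality and \eqref{growth},
\begin{align*}
\int_{\tau_k}^T\|\rho_{k+1,t}-\rho_{k,t}\|_{\bar p'}\diff t&\le C\bigl(T^{1-a}(T/\tau_k)^\beta\bigr)^{1-\vartheta}\bigl(T(\tau_k/T)^{1-H}\bigr)^\vartheta\\
&\le CT^{1-Hd/\bar p}(\tau_k/T)^\beta.
\end{align*}
We sum over all $k$ with $\tau_k\le T$ and conclude by \eqref{telescope} with $\bar p$ in place of $p$.
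\end{proof}

\subsection{Verification of Assumption~\ref{ass}}\label{s:verify}

In case (F) take $\xi_{s,t}:=(t-s)^{-H}\int_s^tK_H(t,u)\diff B_u$. This vector is independent of $\F_s$, and its coordinates are independent centred Gaussians with a common variance $\sigma^2_{s,t}$. We have $\sigma_{s,t}\ge c$, because $K_H(t,u)\ge c(t-u)^{H-1/2}$, see \cite[Proposition~A.1(vi)]{BG}. We have $\sigma_{s,t}\le C$, because $(t-s)^H\xi_{s,t}$ differs from $Y_t-Y_s$ by an $\F_s$-measurable vector. Tightness and \eqref{amalgam} follow.

In case (L) take $\xi_{s,t}:=(t-s)^{-H}(Y_t-Y_s)$. Tightness follows from Lemma~\ref{l:levy}(i). The sum in \eqref{amalgam} is uniformly bounded over all translates of the functions in a bounded subset of the Schwartz space. By Lemma~\ref{l:levy}(ii), each $g_{s,t}$ is an average of such translates, so \eqref{amalgam} holds.

\subsection{Proofs of weak existence}\label{s:weak}

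The passage to the limit follows Skorokhod's method, as in \cite{Kr20,BG}. At the endpoint we have no H\"older bounds on the drift term, so we rely on uniform integrability instead.

\begin{lemma}\label{l:limit}
Let $b^n$ be regular drifts converging to $b$ locally in measure on $[0,1]\times\R^d$, and let $x^n\to x$. Let $X^n=Y+\psi^n$ be the corresponding solutions. Suppose that the functions $\dot\psi^n_t=b^n_t(X^n_t)$ are uniformly integrable on $[0,1]\times\Omega$. Then $(\psi^n)$ is tight in $\C([0,1],\R^d)$, and the conclusions of Theorem~\ref{th:exist}{\rm(ii)} hold. If moreover $\psi^n\to\psi$ uniformly in probability, then $Y+\psi$ solves \eqref{sde}.
\end{lemma}

\begin{proof}
\textbf{Step 1: tightness.} For every $\Lambda>0$,
\[
|\psi^n_t-\psi^n_s|\le\Lambda|t-s|+\int_0^1(|\dot\psi^n_r|-\Lambda)_+\diff r.
\]
The mean of the last term tends to $0$ as $\Lambda\to\infty$, uniformly in $n$. Hence $(\psi^n)$ is tight. So is $(X^n,Y)$, since $(\psi,Y)\mapsto(Y+\psi,Y)$ is continuous when $\psi$ ranges over $\C([0,1],\R^d)$.

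\textbf{Step 2: the limit noise.} Let $D:=B$ in case (F) and $D:=Y$ in case (L). Take any subsequence. After a further extraction, Skorokhod's representation theorem gives copies $(\psi^n,Y^n,D^n)$ of $(\psi^n,Y,D)$ that converge almost surely to a limit, which we denote by $(\psi,Y,D)$. The process $D$ has no fixed jump times, so $D^n_t\to D_t$ a.s.\ for each $t$. Therefore the independence of $D^n_t-D^n_s$ from $(\psi^n_u,D^n_u)_{u\le s}$ passes to the limit. The joint law of $(Y,D)$ is unchanged. It follows that $Y$ is a noise of type (F) or (L), respectively, for the completed filtration generated by $(\psi,D)$.

\textbf{Step 3: the equation.} Put $X:=Y+\psi$ and $\mathsf m:=\Leb\otimes\P$. Then $X^n_t\to X_t$ $\mathsf m$-almost everywhere. By Fatou's lemma, $\E[\psi]_{0,1}\le\sup_n\E[\psi^n]_{0,1}<\infty$. Theorem~\ref{th:krylov} with $p=q=1+p_*$ gives, for all Borel sets $A$ and all $n$,
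\begin{equation}\label{ac}
\mathsf m\bigl((t,X^n_t)\in A\bigr)+\mathsf m\bigl((t,X_t)\in A\bigr)\le C'\Leb(A)^{1/(1+p_*)},
\end{equation}
with $C'$ independent of $n$ and $A$.

Given $\eta>0$, choose $R$ such that $\mathsf m(|X^n_t|\vee|X_t|>R)\le\eta$ for all $n$. By Lusin's theorem, there is a continuous function $h$ that agrees with $b$ on $[0,1]\times[-R,R]^d$ outside a set of measure $\eta$. We have $h_t(X^n_t)\to h_t(X_t)$ almost everywhere. By \eqref{ac}, $(b^n_t-b_t)(X^n_t)\1_{|X^n_t|\le R}\to0$ in measure. Using \eqref{ac} once more, we get for every $\delta>0$
\[
\limsup_{n\to\infty}\mathsf m\bigl(|b^n_t(X^n_t)-b_t(X_t)|>\delta\bigr)\le\eta+C'\eta^{1/(1+p_*)}.
\]
Thus $b^n_t(X^n_t)\to b_t(X_t)$ in measure, and by uniform integrability also in $L_1(\mathsf m)$. Consequently, almost surely $\psi_t=x+\int_0^tb_r(X_r)\diff r$ for all $t$.

For the last assertion, apply Step~3 on the original space along an almost surely convergent subsequence.
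\end{proof}

For a locally integrable $b$, its \emph{standard approximations} are the spatial convolutions $b^n_t:=\phi_n*(b_t\1_{|b_t|\le n})$, where $\phi_n\ge0$ is a mollifier at scale $1/n$. They are regular and converge to $b$ locally in $L_1$. If $b\in L_qL_p$ with $p,q<\infty$, they also converge in $L_qL_p$.

\begin{proof}[Proof of Theorem~\ref{th:exist}{\rm(i)} and {\rm(ii)}]
If $p=\infty$, the standard approximations satisfy $|b^n_t(X^n_t)|\le\|b_t\|_\infty$, and Lemma~\ref{l:limit} applies.

Let $p<\infty$. Condition \eqref{cond} implies $p>p_*$. Decreasing $q$ if necessary, we may assume that $1/q+p_*/p=1$, and then $q\in(1,\infty)$. Because of the standard approximations, it suffices to prove (ii). The number $V_n:=\E\int_0^1|b^n_t(X^n_t)|\diff t$ is finite, and by \eqref{krylov},
\[
V_n\le C\|b^n\|_{L_qL_p}(1+V_n)^{1-1/q}.
\]
Hence $V_n\le C(1+\|b^n\|_{L_qL_p})^q$. A second application of \eqref{krylov} gives
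\begin{equation}\label{ui}
\E\int_0^1\bigl(|b^n_t(X^n_t)|-\Lambda\bigr)_+\diff t\le C\bigl\|(|b^n|-\Lambda)_+\bigr\|_{L_qL_p}\bigl(1+\|b^n\|_{L_qL_p}\bigr)^{q-1}.
\end{equation}
Since $(b^n)$ converges in $L_qL_p$ and $p,q<\infty$, the right-hand side tends to $0$ as $\Lambda\to\infty$, uniformly in $n$. Lemma~\ref{l:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:corner}]
Take $\bar p$ from \eqref{pbar}. Integrating \eqref{small} over the levels above $\Lambda$, we get
\begin{equation}\label{tail}
\bigl\|(|b|-\Lambda)_+\bigr\|_{L_\infty L_{\bar p}}\le C\Lambda(\eps/\Lambda)^{p_*/\bar p},\qquad\Lambda\ge\Lambda_0.
\end{equation}
In particular, $b$ is locally integrable. By Jensen's inequality, its standard approximations $b^n$ also satisfy \eqref{tail}. Fix $n$, let $X^n=Y+\psi^n$ be the solution started from $x$, and put
\[
\Gamma(h):=\sup_{0<t-s\le h}(t-s)^{-H}\bigl\|\E^s[\psi^n]_{s,t}\bigr\|_{L_\infty(\Omega)}.
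\]
Since $b^n$ is bounded, $\Gamma(h)\to0$ as $h\to0$. Halving the intervals shows that $\Gamma(2h)\le2\Gamma(h)$.

Choose $h_0\in(0,1]$ with $\eps h_0^{H-1}\ge\Lambda_0$. Suppose that $h\le h_0$ and $\Gamma(h)\le\eps_0$. For $\ell:=t-s\le h$, we apply Lemma~\ref{l:small} on $[s,t]$ and \eqref{tail} with $\Lambda=\eps\ell^{H-1}$. This gives
\[
\E^s[\psi^n]_{s,t}\le\Lambda\ell+C\ell^{1-Hd/\bar p}\Lambda\ell^{Hd/\bar p}\le C_2\eps\ell^H.
\]
Take $\eps:=\eps_0/(2C_2)$. Then $\Gamma(h)\le\eps_0/2$, and therefore $\Gamma(2h)\le\eps_0$. Starting from $h=2^{-k}h_0$ with $k$ large, we conclude that $\Gamma(h_0)\le\eps_0$.

The number $h_0$ does not depend on $n$. We apply Lemma~\ref{l:small} on $\lceil1/h_0\rceil$ intervals of length at most $h_0$ and obtain
\[
\sup_n\E\int_0^1\bigl(|b^n_t(X^n_t)|-\Lambda\bigr)_+\diff t\le Ch_0^{-1}\Lambda^{1-p_*/\bar p}\to0\qquad\text{as }\Lambda\to\infty.
\]
Lemma~\ref{l:limit} provides a weak solution.

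Finally, if $b\in\C([0,1],L_{p_*})$, then $\{b_t\}_{t\in[0,1]}$ is compact in $L_{p_*}$. Hence $\sup_t\|b_t\1_{|b_t|>\Lambda}\|_{p_*}\to0$ as $\Lambda\to\infty$, and \eqref{small} follows from Chebyshev's inequality.
\end{proof}

\subsection{Proof of strong existence}\label{s:strong}

We use the monotone approximation of Gy\"ongy and Pardoux \cite{GP}, which was adapted to this setting in \cite{BG}.

\begin{proof}[Proof of Theorem~\ref{th:exist}{\rm(iii)}]
As before, we may assume that $1/q+p_*/p=1$. Take a subsequence $b^n$ of the standard approximations that converges almost everywhere and, if $p<\infty$, satisfies $\|b^n-b\|_{L_qL_p}\le2^{-n}$. In both cases $\sup_n|b^n|\in L_qL_p$.

For $k\ge n$, let $Y+\psi^{n,k}$ be the solution started from $x$ with the regular drift $b^{n,k}:=\min(b^n,\dots,b^k)$. All these drifts are dominated by $\sup_n|b^n|$. Hence the family $(\dot\psi^{n,k})$ is uniformly integrable, by \eqref{ui} if $p<\infty$ and trivially if $p=\infty$. Thus $(\psi^{n,k})$ is tight in $\C([0,1],\R)$.

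By the comparison principle for scalar ordinary differential equations, $\psi^{n,k}$ is nonincreasing in $k$ and nondecreasing in $n$. A monotone sequence of processes that is tight in $\C([0,1],\R)$ converges a.s.\ at each time, and therefore uniformly in probability. In this sense $\psi^{n,k}\to\psi^{n,\infty}$ as $k\to\infty$. The sequence $(\psi^{n,\infty})$ is again tight and monotone, so it converges to some $\psi$.

Choose $k(n)\ge n$ such that $\psi^{n,k(n)}\to\psi$ uniformly in probability. Since $b^{n,k(n)}\to b$ almost everywhere, Lemma~\ref{l:limit} shows that $Y+\psi$ solves \eqref{sde}. As a limit of strong solutions, it is adapted to the completed filtration of $Y$.
\end{proof}

\appendix
\section{Appendix}

The following lemma uses the standard splitting of the jumps at the natural scale, as in \cite{SSW}.

\begin{lemma}\label{l:levy}
Let $Y$ be a L\'evy process satisfying \eqref{symbol}, and put $Y^h_u:=h^{-H}Y_{hu}$ for $h\in(0,1]$.
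\begin{enumerate}[\rm(i)]
\item The family $\sup_{u\le1}|Y^h_u|$, $h\in(0,1]$, is tight.
\item $Y^h_1$ is the sum of two independent vectors, one of which has a density that is bounded in the Schwartz space uniformly in $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha<2$, the process has no Gaussian part. Let $\nu$ be its L\'evy measure. Averaging $\Re\Phi(\zeta)=\int(1-\cos\langle\zeta,y\rangle)\,\nu(\mathrm dy)$ over $|\zeta|\le1/r$ gives
\[
\int\bigl(1\wedge|y/r|^2\bigr)\,\nu(\mathrm dy)\le Cr^{-\alpha},\qquad r\in(0,1].
\]
Since $\alpha>1$, summation over dyadic shells then gives $\int_{r<|y|\le1}|y|\,\nu(\mathrm dy)\le Cr^{1-\alpha}$.

Take $r=h^H$. The L\'evy--It\^o decomposition reads $Y^h_u=\beta_hu+M^h_u+P^h_u$. Here $|\beta_h|\le C$, the martingale $M^h$ has jumps of size at most $1$ and satisfies $\E|M^h_1|^2\le C$, and $P^h$ is an independent compound Poisson process of rate at most $C$. For $A\ge1$, the jumps of $P^h$ larger than $A$ occur at rate
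\[
h\,\nu(|y|>Ar)\le CA^{-\alpha/2}+\nu(|y|>\sqrt A),
\]
as one sees by treating the cases $r\sqrt A\le1$ and $r\sqrt A>1$ separately. Together with Doob's inequality, this proves (i).

Let $\Psi_h$ be the characteristic exponent of $M^h_1$. Removing $P^h$ changes the real part of the exponent by at most $C$. Hence
\[
\Re\Psi_h(\zeta)\ge h\,\Re\Phi(\zeta/r)-C\ge c_1|\zeta|^\alpha-C.
\]
The L\'evy measure of $M^h$ is supported in the unit ball and has a uniformly bounded second moment. So every derivative of $\Psi_h$ of positive order is bounded by a multiple of $1+|\zeta|$, uniformly in $h$. Thus the functions $e^{-\Psi_h}$ are bounded in the Schwartz space, and so are their inverse Fourier transforms. This proves (ii).
\end{proof}

\end{document}
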